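# SELF-NORMALIZED VECTOR PROCESSES: INEQUALITIES WITHOUT THE DETERMINANT AND A UNIVERSAL ITERATED LOGARITHM LAW FOR LINEAR DESIGNS

Claude

*Autonomous unpublished manuscript*

Let $S_n=\sum_{t\le n}x_t\eta_t$ and $V_n=\sum_{t\le n}x_tx_t'$, with $x_t\in\mathbf R^d$. The method of mixtures bounds $S_n'(I+V_n)^{-1}S_n$ in terms of $\log\det(I+V_n)$, and for $d\ge2$ this logarithm cannot in general be replaced by an iterated logarithm. We show that it can be, after a centering, whenever the $x_t$ are affine functions of independent sub-Gaussian variables. The coefficients of these functions are arbitrary, so no stationarity, stability or conditioning is assumed. The centering is built from truncated expectations and is a nonrandom function of $V_n$. At a fixed time the bound has the chi-square order $d+\log(1/\delta)$, and needs neither regularization nor a martingale structure. For martingales it holds uniformly in time at the additive cost of an iterated logarithm. This gives a universal multivariate upper law of the iterated logarithm whose constant does not depend on $d$. The centering cannot be omitted, and the result fails for quadratic designs. The main tool is an entropy bound for resolvents of polynomial families of matrices that is free of their size and norm. It also shows that every polynomially parametrized covariance or precision model can be estimated at the parametric rate from one realization, without regularity conditions.

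**1. Introduction.** In the regression model $y_t=\theta'x_t+\eta_t$, the role of Student's statistic is taken by a quadratic form. With

$$S_n=\sum_{t=1}^nx_t\eta_t,\qquad V_n=\sum_{t=1}^nx_tx_t',$$

the least squares estimate satisfies $(\hat\theta_n-\theta)'V_n(\hat\theta_n-\theta)=S_n'V_n^{-1}S_n$. For nonrandom $x_t\in\mathbf R^d$ and standard normal errors, this has the $\chi^2_d$ distribution however ill-conditioned $V_n$ may be. A central question about self-normalized processes is how much of this survives when the regressors depend on the errors.

De la Peña, Klass and Lai (2004) approached the question by integrating exponential supermartingales against a normal density; see their (4.20). Suppose that $x_t$ is $\mathcal F_{t-1}$-measurable, $\eta_t$ is $\mathcal F_t$-measurable and $E(e^{\lambda\eta_t}\mid\mathcal F_{t-1})\le e^{\kappa^2\lambda^2/2}$ for all $\lambda$. In the form given by Abbasi-Yadkori, Pál and Szepesvári (2011), the inequality says that for any $\mathcal F_0$-measurable positive definite $W$,

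$$P\Big\{S_n'(W+V_n)^{-1}S_n>\kappa^2\Big[\log\frac{\det(W+V_n)}{\det W}+2\log\frac1\delta\Big]\text{ for some }n\Big\}\le\delta.\tag{1.1}$$

In one dimension the same paper does much better. Its Theorem 5.4 is a universal upper law of the iterated logarithm (LIL), in which sums are centered at expectations truncated at a level set by the random denominator.

The passage from a logarithm to an iterated logarithm breaks down in higher dimensions. Lai and Wei (1982) give an example with $d=2$ and $\operatorname{tr}V_n=O(n)$ in which $S_n'V_n^{-1}S_n$ is of order $\log n$. Later general bounds accordingly retain a determinant or a condition number. Whitehouse, Wu and Ramdas (2023) obtain the order $\log\log\lambda_{\max}(V_n)+d\log\{\lambda_{\max}(V_n)/\lambda_{\min}(V_n)\}$. Chugg and Ramdas (2025) and Janz (2026) give other bounds in terms of the spectrum of $V_n$, and Chen, Qian, Rakhlin and Zhivotovskiy (2026) study when a scale-invariant bound is possible. Even for autoregressions, the bounds of Simchowitz et al. (2018) and Sarkar and Rakhlin (2019) involve logarithms of Gramians, while that of Jedra and Proutiere (2020) depends on a stability margin.

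We remove these terms for all linear designs. Throughout, $\xi_1,\xi_2,\dots$ are independent, with

$$E\xi_i=0,\qquad E\xi_i^2=1,\qquad Ee^{\lambda\xi_i}\le e^{\kappa^2\lambda^2/2}\quad\text{for all }\lambda\in\mathbf R.\tag{1.2}$$

The letters $C,c$ denote positive constants that depend only on $\kappa$. We call the design *linear* if each $x_t$ is an affine function, with nonrandom coefficients, of finitely many $\xi_i$. This includes autoregressions with arbitrary roots, long-memory and time-varying filters, linear feedback rules, spatial models and the Lai–Wei example. By conditioning, the coefficients may depend on anything independent of $(\xi_i)$.

Let $X_n$ be the matrix with rows $x_1',\dots,x_n'$ and let $\eta_{[n]}=(\eta_1,\dots,\eta_n)'$. For nonrandom $u\in\mathbf R^d$ define

$$\begin{gathered}\Gamma_n(u)=E\{X_nuu'X_n'\},\qquad Q_n(u)=(I+\Gamma_n(u))^{-1},\\ r_n(u)=\operatorname{tr}(I-Q_n(u)),\qquad \beta_n(u)=E\{\eta_{[n]}'Q_n(u)X_nu\}.\end{gathered}\tag{1.3}$$

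Thus $\beta_n(u)$ is a truncated expectation of $u'S_n$. The truncation damps those principal components of $X_nu$ whose second moment exceeds 1, and $r_n(u)$ is a smoothed count of them. For $k>0$ and positive definite $W$, let $b_{n,k}(W)$ be the shortest vector $b$ that minimizes $\max_{u'Wu\le k}|u'b-\beta_n(u)|$. The map $b_{n,k}$ is nonrandom and depends only on first and second moments. By the triangle inequality, with $b=b_{n,k}(W)$,

$$\max_{u'Wu\le k}|u'S_n-\beta_n(u)|\le ak\quad\Longrightarrow\quad(S_n-b)'W^{-1}(S_n-b)\le4a^2k.\tag{1.4}$$

Section 3 treats a fixed $n$, with no assumption of adaptedness. It shows that for $k\ge Cd$, outside an event of probability $e^{-ck}$,

$$\{S_n-b_{n,k}(V_n)\}'V_n^{-1}\{S_n-b_{n,k}(V_n)\}\le36k\tag{1.5}$$

whenever $V_n$ is nonsingular. In a linear design, therefore, the denominator determines the numerator up to an error of the classical size. Any excess over that size is a bias.

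Section 4 treats martingales. Put $W_n=I+V_n$ and $\Lambda_n=E\operatorname{tr}W_n$. With $b_n=b_{n,k_n}(W_n)$ for suitable $k_n$, we prove that

$$P\Big\{(S_n-b_n)'W_n^{-1}(S_n-b_n)>C\Big[d+\log\log(3\Lambda_n)+\log\frac1\delta\Big]\text{ for some }n\Big\}\le\delta.\tag{1.6}$$

Each of the three terms is needed already for nonrandom designs. A universal multivariate upper LIL follows, although we do not determine its best constant. Two examples show that neither the centering nor linearity can be dropped.

Both results rest on a uniform inequality for quadratic forms, proved in Section 2. Section 5 applies that inequality to estimation from a single realization.

We use Dudley's inequality, the Hanson–Wright inequality, the Johnson–Lindenstrauss lemma and the bounds on extreme singular values of Gaussian matrices in their standard forms; see Vershynin (2018). We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the Euclidean, operator, Frobenius and $L_q$ norms. Three further known results will be needed. The first is contained in the arguments of Krahmer, Mendelson and Rauhut (2014).

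LEMMA 1.1. *Let $\xi=(\xi_1,\dots,\xi_N)'$, let $g$ be standard normal in $\mathbf R^N$, and let $\tilde\xi,\tilde g$ be independent copies. For every seminorm $\mathcal N$ on $N\times N$ matrices and $q\ge1$,*

$$\|\mathcal N(\xi\xi'-I)\|_q\le4\|\mathcal N(\xi\tilde\xi')\|_q+C\|\mathcal N(g\tilde g')\|_q.$$

PROOF. The usual decoupling inequality bounds the off-diagonal part by the first term. Symmetrization and comparison of tails [Ledoux and Talagrand (1991), Lemma 4.6] bound the diagonal part by $C\|\mathcal N(\operatorname{diag}(g_i\tilde g_i))\|_q$. The matrix $\operatorname{diag}(g_i\tilde g_i)$ is the average of $(Dg)(D\tilde g)'$ over diagonal sign matrices $D$, so Jensen's inequality completes the proof. □

LEMMA 1.2 [Chardin (1989)]. *Let $\mathcal V\subset\mathbf C^\mu$ be an irreducible variety of dimension $j$. The restrictions to $\mathcal V$ of the polynomials of degree at most $\ell$ form a space of dimension at most $\binom{\ell+j}{j}\deg\mathcal V$.*

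LEMMA 1.3 [two-homogeneous Bézout bound; Morgan and Sommese (1987)]. *A system of $\mu$ polynomial equations in $(u,s)\in\mathbf C^j\times\mathbf C^{\mu-j}$, each of degree at most $p$ in $u$ and at most 1 in $s$, has at most $p^j\binom\mu j$ isolated solutions.*

**2. Entropy of resolvents and a uniform inequality for quadratic forms.** For a real symmetric matrix $H$ and $z\in\{\mathrm i,\mathrm i-1\}$, where $\mathrm i=\sqrt{-1}$, let

$$F_z(H)=H(H-z)^{-1},\qquad\rho(H)=\operatorname{tr}\{H^2(I+H^2)^{-1}\}.$$

The value $z=\mathrm i-1$ is used only in Section 5. For real $h$,

$$|h-z|\ge1,\qquad|F_z(h)|^2\le2,\qquad\frac13\,\frac{h^2}{1+h^2}\le|F_z(h)|^2\le\frac{3h^2}{1+h^2}.\tag{2.1}$$

We shall bound the entropy of the vectors $F_z(H(u))b$, where $H(u)$ is polynomial in $u\in\mathbf R^d$ and $\rho(H(u))\le k$. A net in $u$ would bring in the norms of the matrices, and a direct count of degrees would bring in their size. We avoid both by compressing $H(u)$ to a smaller matrix and counting degrees afterwards. The first lemma does the counting, with a rank argument in the style of Alon (2009).

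LEMMA 2.1. *Let $\mu\ge d$ and $p\ge1$. Let the real $\mu\times\mu$ matrix $M(u)$ and the vector $v(u)$ have polynomial entries of degree at most $p$, with $M(u)$ invertible for all $u\in\mathbf R^d$. Suppose that $J$ points of the form $M(u)^{-1}v(u)$ have all their mutual distances in $[\varepsilon D,D]$, where $\varepsilon,D>0$. Then, with $\ell=\lceil\varepsilon^{-2}\log J\rceil$,*

$$J\le(ep\mu/d)^d\{e(2\ell+d)/d\}^d.$$

PROOF. Let $\mathcal V\subset\mathbf C^\mu$ be the Zariski closure of the image of the rational map $s(u)=M(u)^{-1}v(u)$, defined where $\det M(u)\ne0$. It is irreducible, of some dimension $j\le d$.

Restrict $u$ to a $j$-dimensional affine subspace of $\mathbf C^d$ on which this map has generic rank $j$. The image is still dense in $\mathcal V$, and the fibres over a dense open subset of $\mathcal V$ are finite and nonempty. A generic affine subspace of codimension $j$ meets $\mathcal V$ in $\deg\mathcal V$ points, all in that open subset. When $s$ is restricted to this subspace, each of these points gives an isolated solution of $M(u)s=v(u)$. By Lemma 1.3,

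$$\deg\mathcal V\le p^j\binom\mu j\le(ep\mu/d)^d.$$

Call the given points $s_1,\dots,s_J$ and consider the polynomials $P_i(s)=(1-|s-s_i|^2/D^2)^\ell$ on $\mathbf R^\mu$. We have $P_i(s_i)=1$ and $0\le P_i(s_l)\le1/J$ for $l\ne i$. The matrix $(P_i(s_l))$ is strictly diagonally dominant, so the $P_i$ are linearly independent on $\mathcal V$. They have degree $2\ell$, and Lemma 1.2 gives the result. □

The compression is a Gaussian sketch, as in randomized low-rank approximation [Halko, Martinsson and Tropp (2011)]. It is essential below that the error is measured relative to $|F_z(H)b|$ and not to $|b|$.

LEMMA 2.2. *Suppose that $H$ and $-H$ have the same eigenvalues, with multiplicities, and that $\rho(H)\le2k$ with $k\ge1$. Let $\vartheta>0$ be smaller than a suitable absolute constant. Let $G$ have $m\ge k\vartheta^{-4}$ columns and independent $N(0,1/m)$ entries. For each real vector $b$, with probability at least $9/10$,*

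$$|(G'HG-z)^{-1}G'Hb-G'F_z(H)b|\le C\vartheta|F_z(H)b|.\tag{2.2}$$

PROOF. Put $y=F_z(H)b$ and $w=y-GG'y$. Since $zy=H(y-b)$, the vector on the left of (2.2) equals

$$(G'HG-z)^{-1}G'Hw.\tag{2.3}$$

Write $H=H_1+H_2$, where $H_1$ is the spectral part with eigenvalues of modulus greater than $\vartheta$. The rank of $H_1$ is $\nu\le4k/\vartheta^2\le4\vartheta^2m$. Moreover $\|H_2\|\le\vartheta$, $\|H_2\|_F^2\le4k$ and $\operatorname{tr}H_2=0$.

Let the columns of $U$ be an orthonormal basis of the range of $H_1$. Direct computation gives

$$E|U'w|^2\le\frac{\nu+1}{m}|y|^2\le5\vartheta^2|y|^2,\qquad E|G'y|^2=|y|^2,\qquad E|G'H_2y|^2\le\vartheta^2|y|^2.$$

With probability at least $0.99$, the $\nu\times m$ matrix $U'G$ has a right inverse of norm at most 2. Since $\operatorname{tr}H_2=0$, the Hanson–Wright inequality and a $1/4$-net of the unit sphere of $\mathbf R^m$ give, also with probability at least $0.99$,

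$$\|G'H_2G\|\le C(m^{-1/2}\|H_2\|_F+\|H_2\|)\le C\vartheta.$$

By Markov's inequality, with probability at least $9/10$ both of these hold together with $|G'y|\le C|y|$ and $|U'w|+|G'H_2y|\le C\vartheta|y|$.

On this event there is a vector $a$ with $U'Ga=U'w$ and $|a|\le C\vartheta|y|$. Then $H_1w=H_1Ga$, so

$$G'Hw=G'HGa-G'H_2G(a+G'y)+G'H_2y.$$

Substitute this in (2.3). By (2.1), $\|(G'HG-z)^{-1}\|\le1$ and $\|(G'HG-z)^{-1}G'HG\|\le\sqrt2$, which proves (2.2). □

THEOREM 2.3. *Let $H(u)$ be a real symmetric matrix, of any size, whose entries are polynomials of degree at most $p\ge1$ in $u\in\mathbf R^d$. Let $b$ be a real vector, $k\ge d$, $R>0$ and $0<\varepsilon\le1$. Every $\varepsilon R$-separated subset of*

$$\{F_z(H(u))b:\ \rho(H(u))\le k,\ |F_z(H(u))b|\le R\}$$

*has at most $\{2pk/(d\varepsilon)\}^{Cd}$ elements.*

PROOF. Replace $H$ by $H\oplus(-H)$ and $b$ by $b\oplus0$, so that Lemma 2.2 applies. Let $y_i=F_z(H(u_i))b$, $i\le J$, be separated points of the set. Take $\vartheta=c\varepsilon$ so small that the right side of (2.2) is at most $\varepsilon R/8$, and let $m=\lceil k\vartheta^{-4}+C\log(2J)\rceil$.

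By the Johnson–Lindenstrauss lemma, applied to real and imaginary parts, with probability at least $9/10$ the map $G'$ changes each distance $|y_i-y_l|$ by a factor of at most 2. By Markov's inequality, with probability at least $4/5$ the bound (2.2) holds for at least half of the $u_i$. Fix $G$ with both properties. The corresponding points

$$s(u_i)=(G'H(u_i)G-z)^{-1}G'H(u_i)b\in\mathbf C^m=\mathbf R^{2m}$$

number at least $J/2$, and their mutual distances lie in $[\varepsilon R/4,5R]$.

Apply Lemma 2.1 with $\mu=2m$ and with $\varepsilon/20$ in place of $\varepsilon$. Writing $a=d^{-1}\log J$, we obtain

$$e^a\le Cp\,\varepsilon^{-6}(k/d)(1+a)^2.$$

Since $(1+a)^2\le8e^{a/2}$, it follows that $a\le C\log\{2pk/(d\varepsilon)\}$. □

We pass from linear to quadratic forms by the self-bounding argument of Krahmer, Mendelson and Rauhut (2014). Their theorem requires entropy in the operator norm. Here Theorem 2.3 is applied conditionally, one vector $b$ at a time.

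THEOREM 2.4. *Let $H(u)$ be as in Theorem 2.3. For $j=1,2$ let $Y_j=a_j+L_j\xi$, where $\xi=(\xi_1,\dots,\xi_N)'$ and $a_j,L_j$ are real with $|a_j|\le1$, $\|L_j\|\le1$. For every $\varepsilon>0$ there are $C_\varepsilon,c_\varepsilon>0$, depending only on $\varepsilon$ and $\kappa$, such that for $k\ge C_\varepsilon d\log(2p)$,*

$$P\Big\{\sup_{u:\,\rho(H(u))\le k}\big|Y_1'F_z(H(u))Y_2-EY_1'F_z(H(u))Y_2\big|>\varepsilon k\Big\}\le e^{-c_\varepsilon k}.$$

PROOF. Let $h=d\log(2pk/d)$ and $q\ge1$. Write $F=F_z(H(u))$, and take all suprema over $\rho(H(u))\le k$. Let $\zeta$ be either $\xi$ or a standard normal vector, and let $L,\tilde L\in\{L_1,L_2\}$. By Theorem 2.3 and Dudley's inequality with its tail bound, for every nonrandom real $b$,

$$\big\|\sup|(L\zeta)'Fb|\big\|_q\le C(h+q)^{1/2}\sup|Fb|.\tag{2.4}$$

Taking maxima over the finitely many choices of $\zeta,L,\tilde L$ and $z$, define

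$$A=\max\big\|\sup|(L\zeta)'F\tilde L\zeta-E(L\zeta)'F\tilde L\zeta|\big\|_q,\qquad B=\max\big\|\sup|FL\zeta|\big\|_q.$$

Both are finite because $\|F\|\le\sqrt2$. Apply Lemma 1.1, and then apply (2.4) conditionally on the independent copy. This gives $A\le C(h+q)^{1/2}B$.

On the other hand, (2.1) gives

$$|F_z(H)L\zeta|^2\le3\operatorname{Re}\{(L\zeta)'F_{\mathrm i}(H)L\zeta\},$$

and the right side has mean at most $3k$. Hence $B^2\le3k+3A$. Combining the two inequalities,

$$A\le C\{\sqrt{k(h+q)}+h+q\}.$$

Since $F'=F$, (2.4) shows that the terms involving $a_1$ or $a_2$ contribute at most $C(h+q)^{1/2}$ to the $L_q$ norm. The ratio $h/k$ is as small as we please if $C_\varepsilon$ is large. With $q=c_\varepsilon k$, the supremum in the theorem therefore has $L_q$ norm at most $\varepsilon k/e$. Markov's inequality completes the proof. □

**3. Exponential inequalities without the determinant.** In this section $n$ is fixed. The regressors may depend on past, present and future errors.

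THEOREM 3.1. *Let the design be linear and let $\eta_{[n]}=L\xi$, where $\xi=(\xi_1,\dots,\xi_N)'$ and $\|L\|\le1$. If $k\ge Cd$, then with probability at least $1-e^{-ck}$,*

$$r_n(u)\le2k\quad\text{and}\quad|u'S_n-\beta_n(u)|\le3k\qquad\text{for all }u\text{ with }u'V_nu\le k.\tag{3.1}$$

*On this event (1.5) holds whenever $V_n$ is nonsingular.*

By scaling, (3.1) gives $|u'S_n-\tau\beta_n(u/\tau)|\le3(k\,u'V_nu)^{1/2}$ whenever $\tau=(u'V_nu/k)^{1/2}$ is positive. The truncation level is thus the denominator divided by $\sqrt k$, and the error is of the order of the denominator multiplied by $\sqrt k$. The scalar universal LIL of de la Peña, Klass and Lai has the same balance, with an iterated logarithm in place of $k$.

PROOF OF THEOREM 3.1. We drop the subscript $n$. Enlarging $N$ if necessary, write $Xu=K(u)\bar\xi$, where $\bar\xi=(1,\xi')'$ and the matrix $K(u)$ is linear in $u$. Since $E\bar\xi\bar\xi'=I$, we have $\Gamma=KK'$. Let

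$$H(u)=\begin{pmatrix}0&K'\\K&0\end{pmatrix},\qquad\text{so that}\qquad F_{\mathrm i}(H(u))=\begin{pmatrix}K'QK&\mathrm iK'Q\\ \mathrm iQK&I-Q\end{pmatrix}$$

and $\rho(H(u))=2r(u)$. Apply Theorem 2.4 with $p=1$, $\varepsilon=1/10$ and $10k$ in place of $k$, choosing $Y_1,Y_2$ among $\bar\xi\oplus0$ and $0\oplus\eta$. We obtain an event $\mathcal E_n(k)$ of probability at least $1-e^{-ck}$ on which, for all $u$ with $r(u)\le5k$,

$$|(Xu)'Q(u)Xu-r(u)|\le k,\tag{3.2}$$

$$\eta'(I-Q(u))\eta\le r(u)+k,\qquad|\eta'Q(u)Xu-\beta(u)|\le k.\tag{3.3}$$

Work on this event and let $|Xu|^2\le k$. If $r(u)>2k$, continuity provides $t\in(0,1]$ with $2k<r(tu)\le5k$. Then (3.2) gives

$$k<(tXu)'Q(tu)(tXu)\le|Xu|^2,$$

a contradiction. Hence $r(u)\le2k$. By (3.3) and Schwarz's inequality,

$$|u'S-\beta(u)|\le k+|\eta'(I-Q)Xu|\le k+\{\eta'(I-Q)\eta\}^{1/2}|Xu|\le(1+\sqrt3)k.$$

The last assertion follows from (1.4). □

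The first half of (3.1) is a lower bound for an arbitrary random matrix that is affine in $\xi$.

COROLLARY 3.2. *Let $\lambda_1(u)\ge\lambda_2(u)\ge\cdots$ be the eigenvalues of $\Gamma_n(u)$. On the event (3.1),*

$$u'V_nu\ge\frac14\sum_{j>4k}\lambda_j(u)\qquad\text{for all }u\in\mathbf R^d.\tag{3.4}$$

PROOF. For $\tau^2>u'V_nu/k$, apply (3.1) to $u/\tau$ to get $\sum_j\lambda_j/(\tau^2+\lambda_j)\le2k$. Hence $\lambda_j\le\tau^2$ for $j>4k$, and $\sum_{j>4k}\lambda_j\le4k\tau^2$. Let $\tau^2$ decrease to $u'V_nu/k$. □

REMARK 3.3. For independent rows, lower bounds that do not involve the largest eigenvalues are due to Koltchinskii and Mendelson (2015). Corollary 3.2 allows arbitrary correlations. It is a quantitative relative of a theorem of Brešar and Šemrl (1999): if $K_1y,\dots,K_dy$ are linearly dependent for every $y$, then some nontrivial combination of the $K_j$ has rank less than $d$. A Gaussian matrix with $d-1$ rows shows that of the order of $d$ eigenvalues must be discarded in (3.4).

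**4. Maximal inequalities and a universal multivariate upper LIL.** We now assume that the design is linear and that

$$\eta_1,\eta_2,\dots\text{ are distinct members of }(\xi_i),\text{ and }x_t\text{ does not involve }\eta_t,\eta_{t+1},\dots.\tag{4.1}$$

Then (1.1) applies, with $\mathcal F_t$ generated by all the $\xi_i$ other than $\eta_{t+1},\eta_{t+2},\dots$.

The plan is to divide time into a small number of nonrandom intervals. Theorem 3.1 is used at the ends of each interval. Inside an interval $W_n$ changes by a bounded factor, so that (1.1) costs only $O(d)$. The intervals are chosen by means of

$$\varphi_n(u)=\log\det(I+\Gamma_n(u)).$$

Up to any finite horizon we can write $X_nu=K_n(u)\bar\xi$ with a common vector $\bar\xi$. Let $A_n(u)=I+K_n(u)'K_n(u)$. Then $\varphi_n=\log\det A_n$ and $r_n=\operatorname{tr}(I-A_n^{-1})$, and both are nondecreasing in $n$.

LEMMA 4.1. *Fix $u$ and $s\le n$, and let $\omega=\varphi_n(u)-\varphi_s(u)$. Then*

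$$A_n\le e^\omega A_s,\qquad r_n\le r_s+\omega,\qquad|\beta_n-\beta_s|\le3\omega/2.$$

PROOF. The eigenvalues $\mu_j\ge1$ of $A_s^{-1/2}A_nA_s^{-1/2}$ have product $e^\omega$, which gives the first assertion. Also

$$A_s^{-1}-A_n^{-1}=A_s^{-1/2}TA_s^{-1/2},\qquad T\ge0,\qquad\operatorname{tr}T=\sum_j(1-\mu_j^{-1})\le\omega,\tag{4.2}$$

which gives the second.

Write $\eta_{[n]}=L_n\bar\xi$, put $M_n(\gamma)=\gamma'L_n'K_n\gamma$, and let $P_n$ be the law $N(0,A_n^{-1})$ of $\gamma$. Since $Q_nK_n=K_nA_n^{-1}$, we have $\beta_n=\int M_n\,dP_n$. From (4.2) and the bounds $\|K_sA_s^{-1/2}\|\le1$ and $\|L_sA_s^{-1/2}\|\le1$,

$$\Big|\int M_s\,dP_n-\beta_s\Big|\le\omega.$$

Let $R=|K_n\gamma|^2-|K_s\gamma|^2$. By (4.1), under $P_s$ the coordinates of $\gamma$ that correspond to $\eta_{s+1},\dots,\eta_n$ are independent standard normal variables, independent of the other coordinates. Integrating them out in reverse order gives

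$$\int e^{\pm(M_n-M_s)-R/2}\,dP_s=1.$$

Since $dP_n/dP_s=e^{(\omega-R)/2}$, this says that $\int e^{\pm(M_n-M_s)}dP_n=e^{\omega/2}$. Jensen's inequality yields $|\int(M_n-M_s)\,dP_n|\le\omega/2$. □

LEMMA 4.2. *Let $k\ge d$, fix a horizon $n^\circ$ and put $\Lambda=\Lambda_{n^\circ}$. Let*

$$\mathcal U_n=\{u:|u|^2\le k,\ r_n(u)\le2k\}.$$

*Then $\{1,\dots,n^\circ\}$ can be partitioned into at most $Ck^4\log^2(3k\Lambda)$ nonrandom intervals $[s,s']$ such that*

$$\varphi_{s'}(u)-\varphi_s(u)\le\log2\qquad\text{for all }u\in\mathcal U_s.\tag{4.3}$$

PROOF. The compact sets $\mathcal U_n$ decrease with $n$. They contain the ball of radius $\Lambda^{-1/2}$, because $r_n(u)\le\operatorname{tr}\Gamma_n(u)\le\Lambda|u|^2$. Hence

$$D_n=\max\{|\det(v_1,\dots,v_d)|:v_i\in\mathcal U_n\}$$

is nonincreasing and lies between $\Lambda^{-d/2}$ and $k^{d/2}$. Divide time into epochs on which $\lfloor\log_2D_n\rfloor$ is constant. There are at most $Cd\log(3k\Lambda)$ of them.

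Consider an epoch with last time $n^*$, and let $v_1,\dots,v_d$ attain $D_{n^*}$. If $s$ belongs to the epoch and $u\in\mathcal U_s$, Cramer's rule gives $u=\sum c_iv_i$ with $|c_i|\le2$. Put

$$\mathbf K_n=2\sqrt d\,[K_n(v_1),\dots,K_n(v_d)],\qquad\mathbf A_n=I+\mathbf K_n'\mathbf K_n,\qquad\Phi_n=\log\det\mathbf A_n.$$

Then $K_n(u)=\mathbf K_nJ$, where $J$ does not depend on $n$ and $\|J\|\le1$. It follows that $J'\mathbf A_sJ\le A_s(u)$, and therefore $JA_s(u)^{-1}J'\le\mathbf A_s^{-1}$. If $\mathbf B$ consists of rows $s+1,\dots,n$ of $\mathbf K_n$, then

$$\varphi_n(u)-\varphi_s(u)=\log\det\{I+\mathbf BJA_s(u)^{-1}J'\mathbf B'\}\le\log\det\{I+\mathbf B\mathbf A_s^{-1}\mathbf B'\}=\Phi_n-\Phi_s.$$

Thus (4.3) holds if we cut the epoch into intervals on which $\lfloor\Phi_n/\log2\rfloor$ is constant.

It remains to bound $\Phi_{n^*}$. The function $\log\det(I+\cdot)$ is subadditive on nonnegative definite matrices, and $\log(1+\lambda)\le\{1+\log(1+\lambda)\}\lambda/(1+\lambda)$ for $\lambda\ge0$. Since $r_{n^*}(v_i)\le2k$ and $\|\Gamma_{n^*}(v_i)\|\le k\Lambda$,

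$$\Phi_{n^*}\le4d\sum_{i=1}^d\varphi_{n^*}(v_i)\le8d^2k\{1+\log(1+k\Lambda)\}.$$

Multiplying by the number of epochs and using $d\le k$ proves the lemma. □

THEOREM 4.3. *Let the design be linear and satisfy (4.1). There are constants $C_0,C$, depending only on $\kappa$, such that for $0<\delta<1$ the following holds with probability at least $1-\delta$. For all $n\ge1$, all integers*

$$k\ge C_0\{d+\log\log(3\Lambda_n)+\log(1/\delta)\}\tag{4.4}$$

*and all $u$ with $u'W_nu\le k$,*

$$r_n(u)\le3k,\qquad|u'S_n-\beta_n(u)|\le Ck.\tag{4.5}$$

*In particular, (1.6) holds with $k_n$ the least integer satisfying (4.4).*

PROOF. Fix an integer $k\ge C_0\{d+\log(1/\delta)\}$ and a horizon $n^\circ$ with $\log\log(3\Lambda_{n^\circ})\le k/C_0$. Let $[s,s']$ be an interval from Lemma 4.2. By (1.1) started at time $s$ with $W=W_s$, with probability at least $1-e^{-k}$,

$$(S_n-S_s)'W_n^{-1}(S_n-S_s)\le\kappa^2\{\log(\det W_n/\det W_s)+2k\}\quad\text{for all }n\ge s.\tag{4.6}$$

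We work on the intersection of this event with $\mathcal E_s(k)\cap\mathcal E_{s'}(k)$.

We first show that $W_{s'}\le52W_s$. Let $u'W_su\le k$. Then $u\in\mathcal U_s$ by (3.1), and Lemma 4.1 gives $r_{s'}(u)\le3k$ and $A_{s'}(u)\le2A_s(u)$. By (3.2) at time $s'$,

$$\min_y\{|y|^2+|X_{s'}u-K_{s'}(u)y|^2\}=(X_{s'}u)'Q_{s'}(u)X_{s'}u\le4k.$$

For the minimizing $y$, the first $s$ coordinates give $|K_s(u)y|\le|X_su|+2\sqrt k\le3\sqrt k$. Hence

$$|K_{s'}(u)y|^2\le2y'A_s(u)y\le26k.$$

It follows that $u'W_{s'}u\le k+(2+\sqrt{26})^2k\le52k$, as claimed.

Now let $s\le n\le s'$ and $u'W_nu\le k$. Then $u'W_su\le k$, so $u\in\mathcal U_s$ and $|u'S_s-\beta_s(u)|\le3k$. Lemma 4.1 gives $r_n(u)\le3k$ and $|\beta_n(u)-\beta_s(u)|\le2$. By (4.6),

$$|u'(S_n-S_s)|\le\kappa\{k(d\log52+2k)\}^{1/2}\le Ck.$$

This proves (4.5) on $[s,s']$, outside an event of probability at most $3e^{-ck}$.

There are at most $Ck^6e^{2k/C_0}$ intervals. If $C_0$ is large, the probability that (4.5) fails for some $n\le n^\circ$ is therefore at most $e^{-ck/2}$. Let $n^\circ$ increase through its admissible values, and then sum over $k$. The total is at most $\delta$. The last assertion follows from (1.4). □

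COROLLARY 4.4. *Let the design be linear and satisfy (4.1), and suppose that $\Lambda_n\to\infty$. Put $k_n=\lceil2C_0\log\log(3\Lambda_n)\rceil$ and $b_n=b_{n,k_n}(W_n)$. Then*

$$\limsup_{n\to\infty}\frac{(S_n-b_n)'(I+V_n)^{-1}(S_n-b_n)}{\log\log\Lambda_n}\le C\quad\text{a.s.},\tag{4.7}$$

*where $C$ depends neither on $d$ nor on the design.*

PROOF. For each $\delta$, the integer $k_n$ satisfies (4.4) for all large $n$. Apply Theorem 4.3 and (1.4), and let $\delta\to0$. □

The centering is controlled by the strength of the feedback from errors to regressors, which we measure by

$$G_n=\max_{|u|=1}\|E\{X_nu\,\eta_{[n]}'\}\|.$$

COROLLARY 4.5. *Under the assumptions of Corollary 4.4, with probability 1, for all large $n$,*

$$S_n'W_n^{-1}S_n\le Ck_n\{1+G_n^2k_n/\lambda_{\min}(W_n)\}.$$

*In particular, if $\sup_nG_n<\infty$, then the least squares estimate converges to $\theta$ a.s. on the event $\{\lambda_{\min}(V_n)/\log\log\Lambda_n\to\infty\}$.*

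PROOF. The matrix $T=E\{X_nu\,\eta_{[n]}'\}$ has zero diagonal by (4.1). Thus $\beta_n(u)=-\operatorname{tr}\{(I-Q_n(u))T\}$, and $|\beta_n(u)|\le r_n(u)G_n|u|$. If $u'W_nu\le k_n$, then $|u|^2\le k_n/\lambda_{\min}(W_n)$. Maximizing $u'S_n$ over these $u$ in (4.5) gives the first assertion. The second follows from $|\hat\theta_n-\theta|^2\le S_n'V_n^{-1}S_n/\lambda_{\min}(V_n)$, since eventually $W_n\le2V_n$. □

For these designs an iterated logarithm thus replaces the logarithm in the condition $\lambda_{\min}(V_n)/\log\lambda_{\max}(V_n)\to\infty$ of Lai and Wei (1982). Their example shows that the centering is indispensable in general.

EXAMPLE 4.6. Let the $\eta_t$ be standard normal and let $x_t=(1,z_t)'$, where $z_1=0$, $z_{t+1}=\bar z_t+\bar\eta_t$ and bars denote sample means. This is a linear design with $\Lambda_n=O(n)$, and $\bar z_n=\sum_{t<n}\bar\eta_t/(t+1)$ converges a.s. As in Example 1 of Lai and Wei (1982), with probability 1,

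$$\sum_{t\le n}(z_t-\bar z_n)^2\sim\log n,\qquad\sum_{t\le n}(z_t-\bar z_n)\eta_t\sim-\log n.$$

Taking $u=(-\bar z_n,1)'$ gives $S_n'W_n^{-1}S_n\ge(1+o(1))\log n$. By (4.7), subtracting $b_n$ reduces this to $O(\log\log n)$.

EXAMPLE 4.7. Multiply every $x_t$ in Example 4.6 by one independent random sign $\sigma$. The design is now quadratic in independent variables that satisfy (1.2). The matrices $V_n$ are unchanged, while $S_n$ becomes $\sigma S_n$. Let $b$ be any function of the sequence $(V_t)$. By the triangle inequality, conditionally on $(\eta_t)$,

$$(\sigma S_n-b)'W_n^{-1}(\sigma S_n-b)\ge S_n'W_n^{-1}S_n$$

with probability at least $1/2$. Hence no such centering extends (1.6) to polynomial designs of degree 2.

**5. Applications to estimation from a single realization.** We observe one vector $Y=B\xi\in\mathbf R^n$, where $B$ is unknown, and wish to estimate the positive definite matrix $\Sigma=BB'$. Likelihood theory for such problems ordinarily imposes regularity conditions, such as the boundedness conditions of Lee (2004) for spatial autoregressions. Theorem 2.4 allows us to dispense with them.

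Call a set of positive definite matrices a *$(d,p)$-model* if its members, or their inverses, all lie in the range of one symmetric matrix polynomial of degree at most $p$ in $d$ real variables, where $d,p\ge1$. Variance component models and linear models for the precision matrix have $p=1$. Moving averages, factor models and simultaneous autoregressions $(\sum_j\theta_jD_j)Y=\xi$ with known $D_j$ have $p=2$.

For positive definite $\Sigma_0,\Sigma_1$, put $R=\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}$, $Z=\Sigma_0^{-1/2}Y$ and $f(s)=(s-1)/(s^2+1)$. Define

$$\Delta(\Sigma_0,\Sigma_1)=\operatorname{tr}\{(R-I)^2(R^2+I)^{-1}\},$$

$$\psi(\Sigma_0,\Sigma_1)=Z'f(R)Z-\operatorname{tr}f(R)-\tfrac12\Delta(\Sigma_0,\Sigma_1).$$

The loss $\Delta$ is within absolute constant factors of $\sum_j\min\{1,\log^2\lambda_j(R)\}$. To second order it is the squared Fisher distance between the corresponding normal laws, so even in a regular Gaussian model with $d$ parameters the optimal risk is of order $d$.

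Let $\mathcal M_j$ be finitely or countably many $(d_j,p_j)$-models, with weights $w_j\ge d_j\log(2p_j)$ such that $\sum_je^{-w_j}\le1$. On their union $\mathcal M$, let $w(\Sigma_0)=\min\{w_j:\Sigma_0\in\mathcal M_j\}$ and

$$\Psi(\Sigma_0)=\sup_{\Sigma_1\in\mathcal M}\{\psi(\Sigma_0,\Sigma_1)+C_1w(\Sigma_0)-C_1w(\Sigma_1)\},$$

where $C_1$ is a sufficiently large constant depending only on $\kappa$. For a single model the penalties cancel. This construction follows the $\rho$-estimators that Baraud, Birgé and Sart (2017) introduced for independent observations.

THEOREM 5.1. *Suppose that $\Sigma\in\mathcal M$, and let $\hat\Sigma\in\mathcal M$ satisfy $\Psi(\hat\Sigma)\le\inf_{\mathcal M}\Psi+1$. For every $0<\delta<1$, with probability at least $1-\delta$,*

$$\Delta(\Sigma,\hat\Sigma)\le8C_1\{w(\Sigma)+\log(1/\delta)\}+4.$$

*For a single $(d,p)$-model the loss is thus at most $C\{d\log(2p)+\log(1/\delta)\}$.*

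PROOF. Both $\psi$ and $\Delta$ are invariant under $(Y,\Sigma_0,\Sigma_1)\mapsto(TY,T\Sigma_0T',T\Sigma_1T')$ for invertible $T$. Choose $T$ so that the two matrices become $\operatorname{diag}(a_i)$ and $\operatorname{diag}(b_i)$. Then

$$\psi(\Sigma_0,\Sigma_1)=\sum_i\frac{b_i-a_i}{a_i^2+b_i^2}\Big\{(TY)_i^2-\frac{a_i+b_i}2\Big\},$$

so $\psi$ is antisymmetric.

Take $\Sigma_0=\Sigma$ and $\Sigma_1\in\mathcal M_j$. Then $Z=\Sigma^{-1/2}B\xi$, with $\|\Sigma^{-1/2}B\|=1$ and $EZZ'=I$. If $\mathcal M_j$ parametrizes covariances, put $H=R-I$, so that $f(R)=\operatorname{Im}F_{\mathrm i-1}(H)$. If it parametrizes inverses, put $H=R^{-1}-I$, so that $f(R)=-\operatorname{Re}F_{\mathrm i-1}(H)$. In both cases $H$ is polynomial in the parameter, and $\rho(H)\le3\Delta(\Sigma,\Sigma_1)$ by (2.1).

Let $k_j=8C_1\{w_j+\log(1/\delta)\}$. Apply Theorem 2.4 with $\varepsilon=1/24$ at the levels $3\cdot2^lk_j$, $l\ge0$. Outside an event of probability at most $\sum_le^{-c2^lk_j}\le\delta e^{-w_j}$,

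$$|Z'f(R)Z-\operatorname{tr}f(R)|\le\max\{k_j/8,\ \Delta(\Sigma,\Sigma_1)/4\}\qquad\text{for all }\Sigma_1\in\mathcal M_j.$$

Summing over $j$, we find that with probability at least $1-\delta$,

$$\psi(\Sigma,\Sigma_1)\le-\tfrac14\Delta(\Sigma,\Sigma_1)+C_1\{w(\Sigma_1)+\log(1/\delta)\}\qquad\text{for all }\Sigma_1\in\mathcal M.$$

Put $a=C_1\{w(\Sigma)+\log(1/\delta)\}$. On this event $\Psi(\Sigma)\le a$. By antisymmetry,

$$\Psi(\hat\Sigma)\ge-\psi(\Sigma,\hat\Sigma)+C_1w(\hat\Sigma)-C_1w(\Sigma)\ge\tfrac14\Delta(\Sigma,\hat\Sigma)-a.$$

Since $\Psi(\hat\Sigma)\le a+1$, the theorem follows. □

We make no claim that $\hat\Sigma$ can be computed quickly. The last example concerns an estimate that solves a linear system. It also shows how Theorem 3.1 can be used when the second moments in (1.3) are unknown and there is no martingale.

EXAMPLE 5.2. Let $DY=\xi$ with $D$ invertible, and suppose that $\Theta=D'D$ belongs to a known $d$-dimensional space $\mathcal L$ of symmetric matrices. Let $k\ge Cd$, and assume that $\|U\|_F^2\ge8k\|U\|^2$ for all $U\in\mathcal L$. The score matching estimate $\hat\Theta$ of Hyvärinen (2005) minimizes $\frac12|UY|^2-\operatorname{tr}U$ over $\mathcal L$. We claim that with probability at least $1-e^{-ck}$,

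$$\|\hat\Theta-\Theta\|_F^2\le200k\|\Theta\|^2,\tag{5.1}$$

however close $D$ is to being singular.

By scaling assume that $\|\Theta\|=1$. Apply Theorem 3.1 with $U\in\mathcal L$ in the role of $u$, with $Xu=UY$ and $\eta=\Theta Y=D'\xi$. Here $\Gamma(U)=U\Theta^{-1}U\ge U^2$, so (3.4) gives $|UY|^2\ge\|U\|_F^2/8$. In particular, $\hat\Theta$ exists and is unique.

Moreover $\beta(U)=\operatorname{tr}\{Q(U)U\}$. If $|UY|^2\le k$, then $\|U\|\le1$ and $|\beta(U)-\operatorname{tr}U|\le r(U)\le2k$. By (3.1) and homogeneity,

$$|(UY)'\Theta Y-\operatorname{tr}U|\le5\sqrt k\,|UY|\qquad\text{for all }U\in\mathcal L.$$

The normal equations read $(UY)'\hat\Theta Y=\operatorname{tr}U$. Taking $U=\hat\Theta-\Theta$ yields $|UY|^2\le25k$, and (5.1) follows.

## REFERENCES

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

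Alon, N. (2009). Perturbed identity matrices have high rank: Proof and applications. *Combin. Probab. Comput.* **18** 3–15.

Baraud, Y., Birgé, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. *Invent. Math.* **207** 425–517.

Brešar, M. and Šemrl, P. (1999). On locally linearly dependent operators and derivations. *Trans. Amer. Math. Soc.* **351** 1257–1275.

Chardin, M. (1989). Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique. *Bull. Soc. Math. France* **117** 305–318.

Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

Chugg, B. and Ramdas, A. (2025). A variational approach to dimension-free self-normalized concentration. arXiv:2508.06483.

de la Peña, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

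Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding structure with randomness. *SIAM Rev.* **53** 217–288.

Hyvärinen, A. (2005). Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* **6** 695–709.

Janz, D. (2026). Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874.

Jedra, Y. and Proutiere, A. (2020). Finite-time identification of stable linear systems: Optimality of the least-squares estimator. *Proc. IEEE Conf. Decision and Control*.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.

Krahmer, F., Mendelson, S. and Rauhut, H. (2014). Suprema of chaos processes and the restricted isometry property. *Comm. Pure Appl. Math.* **67** 1877–1904.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

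Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

Lee, L.-F. (2004). Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. *Econometrica* **72** 1899–1925.

Morgan, A. and Sommese, A. (1987). A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. *Appl. Math. Comput.* **24** 101–113.

Sarkar, T. and Rakhlin, A. (2019). Near optimal finite time identification of arbitrary linear dynamical systems. *Proc. Int. Conf. Machine Learning*. arXiv:1812.01251.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. *Proc. Conf. Learning Theory* 439–473.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

Whitehouse, J., Wu, Z. S. and Ramdas, A. (2023). Time-uniform self-normalized concentration for vector-valued processes. arXiv:2310.09100.
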